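\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\def\M{{\partial M}}
\def\R{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cG{{\mathcal G}}
\def\cW{{\mathcal W}}
\def\cH{{\mathcal H}}
\def\id{{\rm id}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}

\begin{document}
\title{Finite Boundary Regularity for Bach-Flat and Obstruction-Flat Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite boundary regularity in dimension $4$ does not require the Einstein equation. A Bach-flat metric which is $C^1$ up to the boundary and has a $C^{m,\alpha}$ boundary metric admits a $C^{m,\alpha}$ compactification if and only if the trace-free second fundamental form is $C^{m-1,\alpha}$. More generally, an obstruction-flat metric in dimension $2k$ admits a $C^{m,\alpha}$ compactification as soon as it differs from a $C^{m,\alpha}$ metric by $o(\rho^{k-1})$, with no assumption on its derivatives. This rate is sharp. The results contain and improve the theorems of Anderson, Helliwell and Jin on the existence of $C^{m,\alpha}$ compactifications of Einstein metrics.
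\end{abstract}

\section{Introduction}
Conformally compact Einstein metrics came into conformal geometry through the ambient construction of Fefferman and Graham \cite{FG}, and into physics through the AdS/CFT correspondence \cite{Mal}. In dimension $4$ they solve a conformally invariant equation of fourth order, the Bach equation. This is the Euler--Lagrange equation of the Weyl energy, and it has many other solutions, such as the self-dual metrics. In higher even dimensions the Bach tensor is replaced by the Fefferman--Graham obstruction tensor $\cO$. In dimension $4$ the words obstruction-flat and Bach-flat have the same meaning.

Let $\overline M$ be a compact smooth manifold of dimension $d=n+1=2k\ge4$, with interior $M$ and smooth boundary defining function $\rho$. Metrics on $M$ are assumed smooth in $M$. A metric $g^+$ is $C^r$ conformally compact if $g=\rho^2g^+$ extends to a $C^r$ metric on $\overline M$. The metric $h$ induced by $g$ on $\M$ is the boundary metric. If $Ric_{g^+}=-ng^+$, then $g$ is obstruction-flat.

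Regularity can only be expected after a change of coordinates and of scale. We say that a metric $g$ on $M$ \emph{has a $C^{m,\alpha}$ compactification with boundary metric $h$} if the following holds. The topological manifold $\overline M$ has a $C^{m+1,\alpha}$ atlas which is smoothly compatible with the given structure on $M$ and on $\M$ separately. In this atlas, some metric $\tilde g$ conformal to $g$ extends to a $C^{m,\alpha}$ metric on $\overline M$ inducing $h$. The boundary regularity problem asks when such a compactification exists.

For Einstein metrics with smooth $h$, Chru\'sciel, Delay, Lee and Skinner \cite{CDLS} obtained a smooth compactification from a $C^2$ one in every even dimension.

Finite regularity was first studied by Anderson \cite{A03,A08}, in dimension $4$, starting from a $W^{2,p}$ compactification with $p>4$. The idea of using the Bach equation is his. Helliwell \cite{He} used the obstruction tensor to treat all even dimensions, starting from a $C^{n,\sigma}$ compactification.

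Jin \cite{J1} proved that a $4$-dimensional Einstein metric with a $C^2$ compactification of H\"older continuous scalar curvature, and with $h\in C^{m,\alpha}$, $m\ge2$, has a $C^{m,\alpha}$ compactification. He suggested that the condition on the scalar curvature might be removable. In \cite{J2} he treated $C^{n-1}$ compactifications in even dimensions under a similar condition. In these works, as in \cite{A03,A08,He}, the Einstein equation supplies the boundary values of the curvature.

For general Bach-flat metrics, formal expansions, boundary data and rigidity are studied in \cite{AW,BG,GZ}. On closed $4$-manifolds, Avalos, Cogo and Royo Abrego \cite{ACR} showed that $W^{2,q}$ Bach-flat metrics with $q>2$ are smooth up to conformal diffeomorphisms. We solve the boundary regularity problem for obstruction-flat metrics. Throughout, $m\ge k-1$ and $0<\alpha<1$.

\begin{theo}\label{T1}
Let $g$ be an obstruction-flat metric on $M$. Suppose that
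\begin{equation}\label{tang}
|g-g_0|=o(\rho^{k-1})\qquad\text{as }\rho\to0
\end{equation}
for some $C^{m,\alpha}$ metric $g_0$ on $\overline M$. Then $g$ has a $C^{m,\alpha}$ compactification whose boundary metric is the one induced by $g_0$.
\end{theo}

No bound on any derivative of $g$ is assumed. If $g$ is $C^{k-1}$ up to the boundary, the result becomes an exact criterion. After a change of coordinates and of scale, such a metric takes the form
$$dx^2+h+xA_1+\dots+x^{k-1}A_{k-1}+o(x^{k-1}),$$
where the $A_j$ are trace-free tensors on $\M$ determined by $[g]$ and $h$ (Section \ref{S3}). The tensor $A_1$ is twice the trace-free second fundamental form $\mathring A$.

\begin{theo}\label{T2}
Let $g\in C^{k-1}(\overline M)$ be obstruction-flat in $M$, with boundary metric $h\in C^{m,\alpha}$. Then $g$ has a $C^{m,\alpha}$ compactification with boundary metric $h$ if and only if
$$A_j\in C^{m-j,\alpha}(\M)\qquad\text{for }1\le j\le k-1 .$$
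In dimension $4$ this means that a $C^1$ Bach-flat metric with $h\in C^{m,\alpha}$, $m\ge1$, has such a compactification if and only if $\mathring A\in C^{m-1,\alpha}$.
\end{theo}

\begin{coro}\label{C3}
Let $g^+$ be a $C^{k-1}$ conformally compact Einstein metric with boundary metric $h\in C^{m,\alpha}$. Then $g^+$ has a $C^{m,\alpha}$ compactification $\tilde g=\tilde\rho^2g^+$ with boundary metric $h$, and $\tilde\rho$ is a $C^{m+1,\alpha}$ defining function in the new atlas.
\end{coro}

\begin{rema}
In Theorem \ref{T2} and Corollary \ref{C3} the change of coordinates is $C^1$. It is $C^{r+1}$ if $g\in C^r(\overline M)$ for a non-integer $r\in(1,m+\alpha]$. So in dimension $4$ we recover the theorem of \cite{J1}, including its $C^{2,\lambda}$ change of coordinates, with no condition on the scalar curvature. The $C^{m,\alpha}$ compactification exists for every $C^1$ Bach-flat metric with umbilic boundary and $h\in C^{m,\alpha}$.

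The proofs are local near the boundary, and they also apply to $m=\infty$.

Theorem \ref{T1} is false if $o(\rho^{k-1})$ is replaced by $O(\rho^{k-1})$, even for flat $g_0$, and none of the conditions on the $A_j$ is automatic (Section \ref{S5}). We make no claim that $C^{k-1}$ is optimal within the smaller class of Einstein metrics.
\end{rema}

The paper is organized as follows. Section \ref{S2} collects facts about the obstruction equation and proves an interior estimate under a $C^0$ hypothesis. Section \ref{S3} constructs the tensors $A_j$ and treats the Einstein case. Section \ref{S4} proves the main results. There we replace the Yamabe scale and harmonic coordinates by a gauge of order $2k+1$. The order is high enough for the change of coordinates to preserve \eqref{tang}, which then serves as a full set of Dirichlet conditions. Section \ref{S5} proves sharpness.

\section{Preliminaries}\label{S2}
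We write $z=(x,y)$ for points of $\R^d_+=\{x>0\}$, $e$ for the Euclidean metric, and $B_r^+=B_r\cap\R^d_+$. The symbol $\partial^j$ stands for any derivative of order $j$, and $\partial_i$, $1\le i\le n$, for the tangential derivatives. We put $C^t=C^{[t],t-[t]}$ and
$$s=m+\alpha,\qquad \delta=k-1+\alpha,\qquad \hat g=(\det g)^{-1/d}g .$$

\subsection{Function Spaces and Interior Estimates}
For a weight $w(x)>0$ let
$$\|f\|_{t,w}=\sup_{z\in\R^d_+}w(x)^{-1}\|f(z+x\,\cdot)\|_{C^t(B_{1/2})},$$
and write $\|f\|_{t,\tau}$ when $w=x^\tau$. We use two classes of smooth functions on $\R^d_+$:
$$\cW_t:\ |\partial^jf|\le C_jx^{t-j}\ \ \forall j,\qquad\qquad \cH_t:\ |\partial^jf|\le C_j(1+x^{t-j})\ \ \forall j .$$
We also use their local versions on boxes $\{0<x<r,\ |y|<r\}$. Let $t>0$ be a non-integer. Integration in $x$ shows that, locally, $\cH_t\subset C^t$ up to the boundary. It also shows that $f\in\cH_t$ if $|\partial^Nf|\le C_Nx^{t-N}$ for all large $N$.

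By Whitney's extension theorem \cite[Ch.~VI]{St}, given $f_j\in C^{r-j}(\R^n)$ for $0\le j\le[r]$, there is locally an $f\in C^r$, smooth for $x>0$, with $\partial_x^jf=f_j$ on $x=0$. If $r$ is not an integer, the extension is a bounded linear map into $\cH_r$.

We call a system \emph{elliptic} if its principal symbol is injective. The interior Schauder estimates hold for such systems, since for constant coefficients one can apply the adjoint operator.

\begin{lemm}\label{int}
Let $u$ be a smooth solution in $B_1$ of a uniformly elliptic system $\sum_{|\beta|=N}b_\beta(z,u)\partial^\beta u=F$. Here $F$ is a sum of terms $c(z,u)\partial^{j_1}u\cdots\partial^{j_q}u$ with $q\ge0$, $1\le j_i<N$ and $\sum j_i\le N$, and $b_\beta,c$ have bounded derivatives of all orders. Then a bound for $\|u\|_{C^\sigma(B_1)}$, $\sigma>0$, implies bounds for all derivatives of $u$ on smaller balls.
\end{lemm}
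\begin{proof}
Let $\mu=\sum_{j=1}^N|\partial^ju|^{1/j}$ and $r<1$. Suppose that $\max_{B_r}(r-|z|)\mu$ tends to infinity along a sequence of solutions. Dilate by the factor $\mu$ about a maximum point. We obtain solutions of systems of the same kind on larger and larger balls, with $\mu(0)=1$ and $\mu\le2$. They are locally bounded in $C^{N+1/2}$ by the Schauder estimates, and their $C^\sigma$ seminorms tend to $0$. By interpolation $\mu(0)\to0$, a contradiction. Higher derivatives are bounded by differentiating the system.
\end{proof}

\subsection{The Obstruction Equation}
The obstruction tensor \cite{FG,GH} is natural, trace-free and divergence-free. It satisfies $\cO(\Omega^2g)=\Omega^{2-d}\cO(g)$ and vanishes for Einstein metrics. It is a nonzero multiple of $\Delta^{k-2}\nabla^c\nabla^lW_{acbl}$, plus terms at least quadratic in curvature. In coordinates,
\begin{equation}\label{O}
\cO(g)=\sum_{|\beta|=2k}a_\beta(g)\partial^\beta g+Q_{2k}(g).
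\end{equation}
Here $Q_N(g)$ denotes any sum of terms $F(g)\partial^{j_1}g\cdots\partial^{j_q}g$ with $F$ smooth, $q\ge2$, $j_i\ge1$ and $\sum j_i=N$. A derivative of $Q_N$ is a $Q_{N+1}$. If $g\in\cH_t$, such a term is $O(1+x^{t+1-N}+x^{2t-N})$. So locally
\begin{equation}\label{Q}
g\in\cH_t,\quad \tau\le\min(t+1,2t,N)\quad\Longrightarrow\quad Q_N(g)\in\cW_{\tau-N}.
\end{equation}

Let $(LX)_{ab}=\partial_aX_b+\partial_bX_a-\frac2d(\dv X)e_{ab}$. This operator is elliptic, and its kernel consists of polynomial vector fields. Let $\cP$ be the linearization of $\cO$ at $e$. It annihilates multiples of $e$ and the range of $L$. After normalizing $\cO$, its Fourier multiplier is $(-|\zeta|^2)^k\Pi(\zeta)$, where $\Pi(\zeta)$ is the orthogonal projection onto the trace-free tensors $u$ with $u\zeta=0$. Our gauge operator is
$$\cG=\Delta^{k-1}\Big(\Delta-\frac{d-2}{2d-2}\nabla\dv\Big)\dv .$$
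Since $\dv L=\Delta+(1-\frac2d)\nabla\dv$, we have $\cG L=\Delta^{k+1}$. At the level of symbols, a trace-free $u$ is the sum of $\Pi u$ and an element of the range of $L$. Hence
\begin{equation}\label{split}
\cG L=\Delta^{k+1},\qquad \Delta\cP u+L\cG u=\Delta^{k+1}u\quad\text{if }\tr u=0 .
\end{equation}
In particular $(\nabla\cP,\cG)$ is an elliptic system of order $2k+1$ on trace-free tensors.

\subsection{The $d$-Harmonic Coordinates}
A function is $d$-harmonic if it locally minimizes the conformally invariant integral $\int|dv|_g^d\,dv_g$. For metrics uniformly equivalent to $e$, bounded $d$-harmonic functions satisfy interior H\"older estimates \cite{HKM}. If the metrics are bounded in $C^1$, they satisfy interior $C^{1,\beta}$ estimates for some $\beta>0$ \cite{To}. For a smooth metric they are smooth where $dv\ne0$.

Let $\gamma$ be an obstruction-flat metric with determinant $1$ in $d$-harmonic coordinates. Then
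\begin{equation}\label{dh}
\cO(\gamma)=0,\qquad \sum_b\partial_b\big((\gamma^{aa})^{k-1}\gamma^{ab}\big)=0\ \ \forall a,\qquad\det\gamma=1 .
\end{equation}
Liimatainen and Salo \cite{LS} observed that this system, differentiated to order $2k$, is elliptic. Indeed, at $e$ the symbols of the first and third equations force $u=L(\zeta)Y$, and the second then gives $(|\zeta|^2+(d-2)\zeta_a^2)Y_a=0$. We also use the following result of Julin, Liimatainen and Salo \cite[\S3]{JLS}.

\begin{itemize}
\item[(R)] A nonconstant $W^{1,d}_{loc}$ $1$-quasiregular map between $C^t$ metrics, where $t>0$ is not an integer, is a local conformal diffeomorphism of class $C^{t+1}$.
\end{itemize}

Let $V_g:B_1\to\R^d$ be the map with $d$-harmonic components which equals $\id$ on $\partial B_1$. Suppose that $g_0$ is close to $e$ in $C^{2k+3}$. Then $V_{g_0}$ is close to $\id$ in $C^{2k+3}(\overline B_1)$, by the implicit function theorem and uniqueness of minimizers. Suppose also that $|g-g_0|\le\eta$ is small. Test the two equations with $V_g-V_{g_0}$, and use the monotonicity of the $d$-Laplacian and the Poincar\'e inequality. With $D=dV_g-dV_{g_0}$ we get
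\begin{equation}\label{mon}
\int_{B_1}|V_g-V_{g_0}|^2+|D|^2+|D|^d\le C\eta^2,\qquad |\det dV_g|\le C(1+|D|^d).
\end{equation}
Together with the H\"older estimate, this shows that $V_g\to\id$ locally uniformly when $g\to e$ uniformly. The next proof follows the pattern of Anderson's harmonic radius argument \cite{A90}.

\begin{lemm}\label{eps}
Let $g_i$ be obstruction-flat metrics on $B_2$ which converge uniformly to $e$. Then $V_i=V_{g_i}$ is a smooth embedding of $B_{3/4}$ for large $i$, and $\widehat{V_{i*}g_i}\to e$ in $C^\infty(\overline B_{2/3})$.
\end{lemm}
\begin{proof}
We may pass to subsequences. Call a ball $B_r(p)$ \emph{regular} for $g$ if it has a smooth embedding $\phi$ into $\R^d$ with
$$|\phi(z)-(z-p)/r|\le\tfrac1{10},\qquad\|\widehat{\phi_*g}-e\|_{C^2(B_{4/5})}\le\tfrac1{10}.$$
The image of $\phi$ contains $B_{4/5}$ by degree theory.

Suppose first that, for some fixed $r\le\frac1{10}$, all balls $B_r(p)$ with $|p|\le\frac45$ are regular for all $g_i$. Fix $p$, and put $\psi_i=\phi_i^{-1}$ and $\gamma_i=\widehat{\psi_i^*g_i}$ on $B_{4/5}$. The $\psi_i$ are uniformly quasiconformal and lie within $r/10$ of $z\mapsto p+rz$. So they converge, locally uniformly and weakly in $W^{1,d}_{loc}$, to a quasiconformal embedding $\psi$ \cite[\S21]{Va}. Also $\gamma_i\to\gamma$ in $C^{3/2}$. We have
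$$|d\psi_i|_{\gamma_i}^d\le(1+o(1))\,d^{d/2}\det d\psi_i .$$
By lower semicontinuity and the weak continuity of Jacobians, $\psi$ is $1$-quasiregular from $\gamma$ to $e$. By (R) it is a conformal $C^2$ embedding.

The components of $V_i\circ\psi_i$ are $d$-harmonic for $\gamma_i$ and converge locally uniformly to those of $\psi$. Hence they converge in $C^{1,\beta/2}_{loc}$. It follows that $V_i$ is a smooth embedding of $B_{r/2}(p)$ for large $i$, and that $\widehat{V_{i*}g_i}\to e$ in $C^{\beta/2}$ on its image. Finitely many balls $B_{r/4}(p)$ cover $\overline B_{3/4}$, and $V_i\to\id$ uniformly there. So $V_i$ embeds $B_{3/4}$. Lemma \ref{int}, applied to \eqref{dh}, and interpolation give smooth convergence. In particular $B_{1/2}$ is regular for large $i$, with $\phi=2V_i$.

In general, let $\mu_i$ be the infimum of $r/(1-|p|)$ over the non-regular balls $B_r(p)\subset B_1$, or $1$ if there are none. For large $i$ it is positive, because $g_i$ is smooth and close to $e$. If $\mu_i$ is bounded below, we are in the case above. If $\mu_i\to0$, choose a non-regular ball with $r/(1-|p|)<2\mu_i$ and rescale it to $B_{1/2}$. The rescaled metrics converge uniformly to $e$ on $B_2$, and all balls of radius $\frac1{20}$ centered in $B_1$ are regular for them. By the first case $B_{1/2}$ is regular, a contradiction.
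\end{proof}

\begin{lemm}\label{rate}
Let $g$ be obstruction-flat on $B_2$, and let $g_0$ be a smooth metric with
$$\|g_0-e\|_{C^{2k+3}}\le\epsilon,\qquad \sup|g-g_0|+\|\cO(g_0)\|_{C^1}\le\eta\le\epsilon .$$
If $\epsilon$ is small, then $\phi=V_{g_0}^{-1}\circ V_g$ is a smooth embedding of $B_{3/4}$ and
$$\|\widehat{\phi_*g}-\hat g_0\|_{C^1(B_{1/2})}\le C\eta .$$
Moreover $\sup_{B_{3/4}}|\phi-\id|\to0$ as $\epsilon\to0$.
\end{lemm}
\begin{proof}
Only the displayed estimate remains to be proved. Put $\gamma=\widehat{V_{g*}g}$ and $\gamma_0=\widehat{V_{g_0*}g_0}$. Both are close to $e$ in $C^{2k+2}(B_{2/3})$, the first by Lemma \ref{eps}. Considering separately the points where $D$ is small and those where it is not, we find
$$|\gamma-\gamma_0|\circ V_g\le C\min\big(1,\ \eta+|D|+|V_g-V_{g_0}|\big).$$
By \eqref{mon} and a change of variables, $\|\gamma-\gamma_0\|_{L^2(B_{2/3})}\le C\eta$. Now $\gamma$ solves \eqref{dh}, and so does $\gamma_0$, except that $\cO(\gamma_0)=O(\eta)$ in $C^1$. Thus $\gamma-\gamma_0$ solves a linear elliptic system with right side $O(\eta)$. It is therefore $O(\eta)$ in $C^1(B_{3/5})$. We conclude by pulling back by $V_{g_0}$.
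\end{proof}

\section{The Boundary Conditions}\label{S3}
The statements of this section are local near a point of $\{x=0\}$. The tensors below play the role of the conformal fundamental forms of Blitz, Gover and Waldron \cite{BGW}. We need them at the lowest regularity for which they are classically defined.

\begin{lemm}\label{nf}
Let $g$ be a $C^r$ metric, $r\ge1$, with boundary metric $h$. There are a $C^{r+1}$ change of coordinates fixing the boundary pointwise and a $C^r$ conformal factor equal to $1$ on the boundary, both smooth for $x>0$, after which
\begin{equation}\label{NF}
g=dx^2+h+\sum_{j=1}^{[r]}x^jA_j+o(x^{[r]}).
\end{equation}
Here the $A_j\in C^{r-j}$ are tangential and trace-free with respect to $h$.
\end{lemm}
\begin{proof}
By Whitney extension, choose a $C^{r+1}$ map fixing the boundary whose $x$-derivative there is the inner unit normal. This gives $g=dx^2+h$ at $x=0$. Suppose the terms of order less than $j$ are in the required form, and let $x^jB$ be the next one, so that $B\in C^{r-j}$. For $V,f\in C^{r-j}$, Whitney extension gives a $C^{r+1}$ map $\id+x^{j+1}V+o(x^{j+1})$ and a $C^r$ factor $1+x^jf+o(x^j)$. They leave the lower terms unchanged and add
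\begin{equation}\label{chg}
(j+1)(dx\otimes V^\flat+V^\flat\otimes dx)+f(dx^2+h)
\end{equation}
to $B$. Choose $f$ to remove the tangential trace, and then $V$ to remove the normal components.
\end{proof}

Comparing first derivatives gives $A_1=2\mathring A$. The next lemma shows that the $A_j$ are well-defined tensors on $\M$.

\begin{lemm}\label{inv}
Let $g_1,g_2$ be $C^r$ metrics, $r\ge1$, with the same boundary metric. Let $F$ be a homeomorphism of half-neighborhoods which fixes the boundary pointwise and is a conformal $C^1$ diffeomorphism from $g_1$ to $g_2$ for $x>0$. Then $F$ is a $C^1$ diffeomorphism up to the boundary, and $g_1,g_2$ have the same tensors $A_j$. If $r$ is not an integer, then $F\in C^{r+1}$ up to the boundary.
\end{lemm}
\begin{proof}
We may assume that both metrics have the form \eqref{NF}. Reflection in $x=0$ extends them to Lipschitz metrics. It extends $F$ to a homeomorphism, which lies in $W^{1,d}_{loc}$ because $\int|dF|^d\le C\int\det dF<\infty$. By (R), $F$ is a $C^1$ diffeomorphism. On the boundary $dF$ is conformal, fixes tangent vectors and preserves the side, so $dF=I$ there. Hence $X=F-\id$, extended by zero to $x<0$, is $C^1$.

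Suppose that the two normal forms agree below order $j\le r$. Then $g_1-g_2=x^jB(y)+o(x^j)$, with $B$ tangential and trace-free. Take any boundary point as the origin, with $h(0)=I$. The trace of the equation $F^*g_2=\Omega^2g_1$ gives $|\Omega^2-1|\le C(x^j+|X|+|dX|)$. Its trace-free part then gives
$$LX=x_+^jB(0)+o(|z|^j)+O(|X|)+o(1)|dX|\qquad\text{as }z\to0 .$$
The conformal Korn inequality \cite{Da} says that $\|Y\|_{H^1(B_1)}\le C(\|LY\|_{L^2}+\|Y\|_{L^2})$. For fields vanishing on $x<0$ the last term can be dropped, by compactness and because $\ker L$ consists of polynomials.

Therefore the fields $t^{-j-1}X(t\,\cdot)$ are bounded in $H^1(B_1)$ as $t\to0$. A weak limit $Y$ vanishes for $x<0$ and satisfies $LY=x_+^jB(0)$. Each $\partial_iY$ lies in $\ker L$ and vanishes for $x<0$, so it is zero. The tangential block of $LY$ is then a multiple of the identity, and hence $B(0)=0$. By induction all the $A_j$ agree.

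Finally let $r$ be a non-integer. The two metrics have the same $[r]$-jet along the boundary, so they have $C^r$ extensions which coincide on $x<0$. Extend $F$ by the identity and apply (R).
\end{proof}

\subsection{The Einstein Case}
\begin{lemm}\label{ein}
Let $g^+$ be Einstein, with $x^2g^+\in C^{k-1}$ and boundary metric $h\in C^s$. After a $C^k$ change of coordinates, fixing the boundary and smooth for $x>0$, we have $x^2g^+=g_0+o(x^{k-1})$ for a $C^s$ metric $g_0$ inducing $h$.
\end{lemm}
\begin{proof}
Put $r=k-1$ and $g=x^2g^+$. The Einstein equation reads
$$E(g):=x^2Ric_g+(n-1)xD^2x+x(\Delta_gx)g-n(|dx|_g^2-1)g=0 .$$
The operator $E$ commutes with $g\mapsto g(\lambda\,\cdot)$. It is locally Lipschitz from $C^1$ to distributions, because $Ric=\partial\Gamma+\Gamma*\Gamma$. Let $g_*$ be the Taylor polynomial of $g$ of degree $r$ at a boundary point, taken as the origin. Then $(g-g_*)(\lambda\,\cdot)=o(\lambda^r)$ in $C^1(B_1^+)$. So $\lambda^{-r}E(g_*)(\lambda\,\cdot)\to0$ as distributions. Since $E(g_*)$ is smooth, we obtain
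\begin{equation}\label{tay}
E(g_*)=O(|z|^{r+1}).
\end{equation}
In particular $|dx|_g=1$ on the boundary.

Now repeat the proof of Lemma \ref{nf}, pulling back $g^+$ and multiplying by $x^2$ each time. The first step gives $g=dx^2+h$ at $x=0$. In the later steps, \eqref{chg} holds with $f=-2V^0$. The $dx^2$ component then changes by $2jV^0$, so all normal components can still be removed. We reach
$$g=dx^2+\sum_{j=0}^rx^jh_j+o(x^r),\qquad h_0=h,$$
with tangential $h_j\in C^{r-j}$. We apply \eqref{tay} in these coordinates. As in \cite{FG}, the coefficient of $x^j$ in its tangential part gives
$$(n-j)h_j+(\tr_hh_j)h=F_j\big(\partial_y^\gamma h_i:\ i<j,\ i+|\gamma|\le j\big),\qquad 1\le j\le r,$$
with $F_j$ smooth. This holds at every boundary point. Since $j<n$, induction gives $h_j\in C^{s-j}$. Whitney extension provides $g_0$.
\end{proof}

\section{Proof of the Main Theorems}\label{S4}
The results follow from a local statement.

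\begin{prop}\label{loc}
Near $0\in\overline{\R^d_+}$, let $g_0$ be a $C^s$ metric and $g$ an obstruction-flat metric on $x>0$, with $|g-g_0|=o(x^{k-1})$. Then there is a homeomorphism of neighborhoods of $0$, fixing the boundary and a smooth diffeomorphism for $x>0$, which pulls $g$ back to a conformal multiple of a metric $\tilde g\in\cH_s$. Moreover $\tilde g$ and $g_0$ induce the same boundary metric.
\end{prop}

\subsection{The Linear Estimates}
\begin{lemm}\label{apr}
Every trace-free $v\in\cW_\delta$ satisfies
$$\|v\|_{2k+3/2,\delta}\le C\big(\|\cP v\|_{3/2,\delta-2k}+\|\cG v\|_{1/2,\delta-2k-1}\big).$$
\end{lemm}
\begin{proof}
We argue by scaling, as in \cite{Si}. By the interior estimates it suffices to bound $\sup x^{-\delta}|v|$. If this fails, translations and dilations produce a nonzero trace-free limit $v$ with
$$|v|\le x^\delta,\qquad\cP v=0,\qquad\cG v=0 .$$
By \eqref{split}, $\Delta^{k+1}v=0$. Hence $v\in\cW_\delta$, and $\partial_x^jv=0$ on $x=0$ for $j<k$. We show that $v=0$.

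Let $\mathcal Fv(x,\xi)$ be the Fourier transform in $y$. On $\xi\ne0$ it is a combination of the functions $x^je^{\pm|\xi|x}$, $j\le k$, whose coefficients are distributions in $\xi$. The coefficients of the growing exponentials can be recovered from $\mathcal Fv$ and its $x$-derivatives at height $x$. The multipliers which do this decay exponentially in $x$, with all derivatives, locally in $\xi$. Since $v$ grows polynomially, these coefficients vanish. Thus
$$\mathcal Fv=e^{-|\xi|x}\sum_{j\le k}x^jc_j\qquad\text{on }\xi\ne0 .$$
The equations and the boundary conditions form a linear system $\mathcal M(\xi)c=0$, where the matrix $\mathcal M$ is smooth for $\xi\ne0$.

We claim that $\mathcal M(\xi)$ is injective. An element of its kernel is an exponentially decaying solution $U(x)e^{i\xi\cdot y}$ with $U^{(j)}(0)=0$ for $j<k$. Extended by zero, $U$ is a limit in $H^k(\R)$ of functions in $C_c^\infty(0,\infty)$. Pair $\cP U=0$ with $U$ and take the Fourier transform $\tilde U(\tau)$ in $x$. With $\zeta=(\tau,\xi)$ we get
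$$\int_\R|\zeta|^{2k}|\Pi(\zeta)\tilde U|^2\,d\tau=0 .$$
Since $|\zeta|\ge|\xi|>0$, it follows that $Ue^{i\xi\cdot y}=L(Ye^{i\xi\cdot y})$ for some $Y\in H^{k+1}(\R)$. On $x<0$ the field $Ye^{i\xi\cdot y}$ lies in $\ker L$. It is therefore a polynomial, and so it is zero. Thus $Y\in H_0^{k+1}(0,\infty)$. By \eqref{split}, $(\partial_x^2-|\xi|^2)^{k+1}Y=0$ on $x>0$. Pairing with $Y$ gives $Y=0$, which proves the claim.

So $\mathcal M$ has a smooth left inverse, and $c=0$. Hence $\mathcal Fv$ is supported at $\xi=0$. Since $v$ is bounded in $y$, it is independent of $y$, and so it is a polynomial in $x$. As $\delta$ is not an integer, the bound $|v|\le x^\delta$ on $(0,\infty)$ forces $v=0$.
\end{proof}

The next lemma turns this estimate into a regularity statement.

\begin{lemm}\label{reg}
Let $\cP_a=\sum_{|\beta|=2k}a_\beta\partial^\beta$, where $\partial a_\beta\in\cW_0$ and the norms $\|a_\beta-a_\beta(e)\|_{2,0}$ are sufficiently small. Let $v\in\cH_{\delta-1}$ be trace-free with bounded support. Suppose that
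$$\cP_av\in\cW_{\delta-2k},\qquad\cG v\in\cW_{\delta-2k-1},$$
and that $\int v(x,y)\varphi(y)\,dy=o(x^{k-1})$ for every $\varphi\in C_c^\infty(\R^n)$. Then $v\in\cW_\delta$.
\end{lemm}
\begin{proof}
The system $(\nabla\cP_a,\cG)$ is elliptic, so the coefficient of $\partial_x^{2k+1}$ has a left inverse. We know that $\partial^{2k}v\in\cW_{\delta-2k-1}$. Solving for $\partial_x^{2k+1}v$, and moving one tangential derivative outside in each of the other top-order terms, we get
$$\partial_x^{2k+1}v=f_0+\sum_i\partial_if_i,\qquad f_0,f_i\in\cW_{\delta-2k-1}.$$
Integrating once from $x=\infty$ gives the case $\partial^\beta=\partial_x^{2k}$ of
\begin{equation}\label{dec}
\partial^\beta v=f_0^\beta+\sum_i\partial_if_i^\beta,\qquad f_0^\beta,f_i^\beta\in\cW_{\delta-2k},\quad|\beta|=2k .
\end{equation}
For the other $\beta$, \eqref{dec} is immediate from $\partial^{2k-1}v\in\cW_{\delta-2k}$.

Let $J$ be convolution in $y$ with a standard mollifier $j_\kappa$ of scale $\kappa$. Fix $y$ and $\gamma$, and put $U(x)=\partial_y^\gamma Jv(x,y)$. By \eqref{dec}, $|U^{(l)}|\le C_\kappa x^{\delta-l}$ for $l\ge2k$. Integrating from infinity extends this to $l\ge k$. Since $U=o(x^{k-1})$, its Taylor polynomial of degree $k-1$ at $0$ vanishes. Integrating from $0$ then gives the bound for all $l$. Thus $Jv\in\cW_\delta$.

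Next, $\cG Jv=J\cG v$ and $\cP_aJv=J\cP_av+\sum[a_\beta,J]\partial^\beta v$. As in Friedrichs' lemma,
$$[a,J]\partial_if(z)=\int\Big(\partial_ij_\kappa(y')\big(a(z)-a(z-y')\big)+j_\kappa(y')\,\partial_ia(z-y')\Big)f(z-y')\,dy' .$$
Our norms are invariant under translations in $y$, and $\partial a_\beta\in\cW_0$. So by \eqref{dec} the commutators are bounded in $\cW_{\delta-2k}$, uniformly in $\kappa$. By the smallness assumption, Lemma \ref{apr} holds with $\cP_a$ in place of $\cP$. It bounds $\|Jv\|_{0,\delta}$ uniformly in $\kappa$. Hence $|v|\le Cx^\delta$, and the interior estimates give $v\in\cW_\delta$.
\end{proof}

\begin{lemm}\label{T}
Let $w$ be nondecreasing with $w/x^\delta$ nonincreasing, and let $0<\sigma<1$. There is a linear operator $T$ from symmetric $2$-tensors to vector fields such that
$$\Delta^{k+1}Tv=\cG v,\qquad\|Tv\|_{1+\sigma,xw}\le C\|v\|_{\sigma,w}.$$
If $v_i\to v$ pointwise and $|v_i|\le Cw$, then $Tv_i\to Tv$ pointwise.
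\end{lemm}
\begin{proof}
By Boggio's formula \cite[\S2.6]{GGS}, the Dirichlet Green function of $\Delta^{k+1}$ in $\R^{2k}_+$ is
$$G(z,z')=c\,|z-z'|^2\int_0^{4xx'/|z-z'|^2}\frac{t^k}{(1+t)^k}\,dt .$$
It is homogeneous of degree $2$. Near an interior point of the diagonal it is a multiple of $|z-z'|^2\log|z-z'|$ plus a smooth function. Off the diagonal it is $x^{k+1}$ times a function smooth up to the boundary. Let $K$ be the transpose of $\cG$ applied to $G$ in the variable $z'$. By scaling,
$$|K(z,z')|\le C|z-z'|^{1-d}\min\big(1,\,x/|z-z'|\big)^{k+1}.$$
Put $Tv=\int Kv\,dz'$. Since $w(x')\le w(x)(1+|z-z'|/x)^\delta$ and $\delta<k$,
$$\int|K|\,w(x')\,dz'\le Cxw(x)\int_0^\infty\min(1,t^{-k-1})(1+t)^\delta\,dt\le Cxw(x).$$
This gives the $C^0$ bound, and the last assertion follows by dominated convergence. The equation holds for $v\in C_c^\infty$, and hence in general. The interior Schauder estimate gives the $C^{1+\sigma}$ bound.
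\end{proof}

\subsection{The New Coordinates Near the Boundary}
We begin the proof of Proposition \ref{loc}. By a linear change of coordinates, $g_0(0)=e$. By Whitney extension we may assume $g_0\in\cH_s$, since this changes $g_0$ only by $O(x^s)$. We replace $g,g_0$ by $\hat g,\hat g_0$; the factor $(\det g_0)^{1/d}\in\cH_s$ is restored at the end.

Let $\omega_0(t)$ be the supremum of $x^{1-k}|g-g_0|$ over $x\le t$ in a fixed neighborhood of $0$. Put
$$\omega(x)=x^\alpha+\sup_{t\le1}\omega_0(t)\min(1,x/t)^\alpha,\qquad
w(x)=\begin{cases}x^{k-1}\omega(x)/\omega(1),&x\le1,\\ 1,&x\ge1.\end{cases}$$
Then $w$ satisfies the hypotheses of Lemma \ref{T}, and $\min(1,x^\delta)\le w\le1$. Moreover $w=o(x^{k-1})$ as $x\to0$.

Replace $g,g_0$ by $g(\lambda\,\cdot),g_0(\lambda\,\cdot)$, with $\lambda$ small. By \eqref{O} and \eqref{Q}, on $B_4^+$ we have
\begin{equation}\label{small}
\begin{gathered}
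|g_0-e|+x^{j}|\partial^{j+1}g_0|\le C_j\lambda,\\
|g-g_0|+x^{2k}|\cO(g_0)|+x^{2k+1}|\partial\cO(g_0)|\le C\lambda w .
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 1: coordinates with H\"older control.}
Choose points $z_i\in B_3^+$ and put $r_i=x_i/10$, in such a way that the balls $B_{r_i/10}(z_i)$ cover $B_3^+$ and the balls $B_{2r_i}(z_i)$ have bounded overlap. In this step, norms are computed after rescaling $r_i$ to $1$. Lemma \ref{rate} applies on $B_{2r_i}(z_i)$ with $\eta_i=C\lambda w(x_i)$. It gives embeddings $\phi_i$, uniformly close to $\id$, with $\widehat{\phi_{i*}g}-g_0=O(\eta_i)$ in $C^1$.

Consider $F=\phi_j\circ\phi_i^{-1}=\id+Y$ on a ball of radius $r_i/10$ about a point of $B_{r_i/3}(z_i)\cap B_{r_j/3}(z_j)$. Here $r_i,r_j$ are comparable, and so are $\eta_i,\eta_j$. By \eqref{mon} and a change of variables, $\|Y\|_{L^2}\le C\eta_i$. The map $F$ is the composition of a map bounded in $C^2$ and a map whose components are $d$-harmonic for $\phi_{i*}g$. So it is bounded in $C^{1,\beta}$ on a smaller ball. As $Y$ is uniformly small, it is small in $C^{1,\sigma}$ for $\sigma=\beta/2$.

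Since $F$ is conformal from $\phi_{i*}g$ to $\phi_{j*}g$, we get $\widehat{F^*g_0}-g_0=O(\eta_i)$ in $C^\sigma$. The left side is a linear first-order operator applied to $Y$. Its coefficients are bounded in $C^\sigma$, and its principal part is close to $L$. By ellipticity, on a smaller ball,
\begin{equation}\label{trans}
\|\phi_j\circ\phi_i^{-1}-\id\|_{C^{1,\sigma}}\le C\eta_i .
\end{equation}

Take a cutoff $0\le\chi\le1$, equal to $1$ on $B_{1/5}$ and supported in $B_{1/4}$. Define
$$\chi_j=\chi\big((\phi_j-z_j)/r_j\big),\qquad\Psi=\sum_j\chi_j\phi_j\Big/\sum_j\chi_j .$$
By \eqref{trans}, $\Psi\circ\phi_i^{-1}-\id=O(\eta_i)$ in $C^{1,\sigma}(B_{r_i/5}(z_i))$. So $\Psi$ is a smooth embedding of each $B_{r_i/6}(z_i)$. Also $|\Psi-\id|/x$ is uniformly small. Hence $\Psi$ is injective on $B_3^+$, extends by the identity to the flat boundary, and has image containing $B_{5/2}^+$. On $B_2^+$ the metric $\widehat{\Psi_*g}$ satisfies $\|\widehat{\Psi_*g}-g_0\|_{\sigma,w}\le C\lambda$.

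We rename this metric $g$. We then multiply $g_0-e$ and $g-g_0$ by a cutoff, equal to $1$ on $B_1$ and supported in $B_{3/2}$. Now both metrics are defined on $\R^d_+$, the metric $g$ is obstruction-flat in $B_1^+$, the first line of \eqref{small} holds everywhere, and
$$\|g-g_0\|_{\sigma,w}\le C\lambda .$$

\medskip\noindent\emph{Step 2: the gauge.}
Let $\mathcal K=\{X:\|X\|_{1+\sigma,xw}\le\theta\}$, with $\theta$ small. This set is convex, and compact in $C^1_{loc}(\R^d_+)$. For $X\in\mathcal K$, the map $\Phi=\id+X$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R^d_+$ which fixes the boundary. Define the trace-free tensor
$$u(X)=\frac{\tr g_0}{\tr\Phi^*g}\,\Phi^*g-g_0,\qquad\text{and put}\qquad R(X)=LX-u(X).$$
Traces here are Euclidean. We have $\|g\circ\Phi-g_0\|_{\sigma,w}\le C\lambda$, by the bound on $g-g_0$ and by \eqref{small}. Since $w\le1$, it follows that $\Phi^*g-g_0-dX-dX^t$ has norm at most $C(\lambda+\theta^2)$. Hence
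$$\|R(X)\|_{\sigma,w}\le C(\lambda+\theta^2).$$
Take $\theta=C_1\lambda$, with $C_1$ large and $\lambda$ small. By Lemma \ref{T}, the map $X\mapsto TR(X)$ sends $\mathcal K$ into itself. It is continuous, by the last assertion of that lemma and the compactness of $\mathcal K$. The Schauder--Tychonoff theorem gives a fixed point $X$. For this $X$,
$$\Delta^{k+1}X=\cG R(X)=\Delta^{k+1}X-\cG u .$$
Therefore $u=u(X)$ satisfies
\begin{equation}\label{gauge}
\cG u=0,\qquad\tr u=0,\qquad\|u\|_{\sigma,w}\le C\lambda .
\end{equation}

The field $X$ is smooth for $x>0$. Indeed, $R$ is a smooth function of $(z,X,dX)$ whose derivative with respect to $dX$ is $O(\lambda)$. So a difference quotient $Y$ of $X$ solves $\Delta^{k+1}Y=\cG(b\,dY+f)$, with $\sup|b|$ small and $b,f$ locally bounded in $C^\sigma$. The Schauder estimate gives $X\in C^{2+\sigma}_{loc}$, and we iterate.

\subsection{The $C^{m,\alpha}$ Regularity of the Metric}
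The metric $\tilde g=g_0+u$ is conformal to $\Phi^*g$, equals $g_0$ on the boundary, and is obstruction-flat in $B_{3/4}^+$. The equations
\begin{equation}\label{sys}
\nabla\cO(g_0+u)=0,\qquad\cG u=0
\end{equation}
form an elliptic system of order $2k+1$ for $u$. Lemma \ref{int}, applied on the rescaled balls $B_{x/2}(z)$, gives $u\in\cW_0$ near $0$. Interpolating with $|u|\le Cx^{k-1}$, we get $u\in\cW_t$ for every $t<k-1$.

We prove by induction on $p=0,1,\dots,m-k+1$ that, near $0$,
\begin{equation}\label{ind}
\partial_y^\gamma u\in\cW_\delta\ \text{ for }|\gamma|=p,\qquad\quad u\in\cH_\tau\ \text{ with }\tau=\delta+p .
\end{equation}
Each step is carried out on a slightly smaller box, and we can arrange that all these boxes contain a fixed one.

At the start of step $p$ we know that
$$u\in\cH_t\cap\cW_{\min(t,1)}\qquad\text{for some }t<\tau\text{ with }\min(t+1,2t)\ge\tau .$$
For $p=0$, take $t<k-1$ close to $k-1$; this works because $2(k-1)\ge k>\delta$. For $p\ge1$, take $t=\tau-1>1$.

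\medskip\noindent\emph{Tangential derivatives.}
Let $|\gamma|=p$. Applying $\partial_y^\gamma$ to \eqref{O} gives
$$\sum_\beta a_\beta(g_0)\partial^\beta\partial_y^\gamma u
=\sum_\beta\big(a_\beta(g_0)-a_\beta(\tilde g)\big)\partial^\beta\partial_y^\gamma u-\sum_\beta a_\beta(\tilde g)\partial^\beta\partial_y^\gamma g_0+Q_{2k+p}(\tilde g).$$
The first term on the right lies in $\cW_{\min(t,1)+t-2k-p}\subset\cW_{\delta-2k}$. The second lies in $\cW_{\delta-2k}$ because $\tau\le s$. So does the third, by \eqref{Q}.

Put $v=\chi\,\partial_y^\gamma u\in\cH_{\delta-1}$, where $\chi$ is a cutoff near $0$, and put $a_\beta=a_\beta(g_0)$. The terms in which $\chi$ is differentiated contain one derivative fewer of $\partial_y^\gamma u$. Hence $\cP_av\in\cW_{\delta-2k}$ and $\cG v\in\cW_{\delta-2k-1}$. Since $u=o(x^{k-1})$, integration by parts gives $\int v\varphi\,dy=o(x^{k-1})$. By Lemma \ref{reg}, $v\in\cW_\delta$. This is the first half of \eqref{ind}.

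\medskip\noindent\emph{Normal derivatives.}
Let $N\ge2k+1+p$. By the first half of \eqref{ind}, every derivative $\partial^Nu$ containing at least $p$ tangential derivatives is $O(x^{\tau-N})$. Differentiate \eqref{sys} and use \eqref{Q}. For $|\mu|=N-2k-1$ we get
$$\sum_{|\beta|=2k+1}b_\beta(\tilde g)\,\partial^{\beta+\mu}u=O(x^{\tau-N}),$$
where the coefficient of $\partial_x^{2k+1}\partial^\mu u$ has a bounded left inverse. Thus a derivative $\partial^Nu$ with fewer than $p$ tangential derivatives is, up to $O(x^{\tau-N})$, a bounded combination of derivatives of order $N$ with more tangential ones. By downward induction on their number, $\partial^Nu=O(x^{\tau-N})$ for all derivatives of order $N$. Hence $u\in\cH_\tau$, and \eqref{ind} is proved.

For $p=m-k+1$ we obtain $\tilde g\in\cH_s$. This proves Proposition \ref{loc}, the homeomorphism being $\Psi^{-1}\circ\Phi$. If $g_0$ is smooth, the induction does not stop, and $\tilde g$ is smooth up to the boundary. \qed

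\subsection{Regularity of the New Structure and of the Defining Function}
\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{loc} gives a new chart near each boundary point. It is smooth in $M$ and restricts to a smooth chart of $\M$. In it, a conformal multiple $\tilde g_i$ of $g$ is $C^s$ and induces $h$. After a smooth change of the variables $y$, the transition map between two such charts satisfies the hypotheses of Lemma \ref{inv} with $r=s$. So it is $C^{s+1}$. Together with interior charts, we obtain a $C^{m+1,\alpha}$ atlas. We glue the $\tilde g_i$, and $g$ itself in the interior, by a partition of unity for this atlas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $A_j\in C^{s-j}$ for all $j$. Put $g$ locally in the form \eqref{NF} with $r=k-1$. Whitney extension gives a $C^s$ metric $g_0$ with $g-g_0=o(x^{k-1})$. We apply Proposition \ref{loc} and glue as above.

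Conversely, let $\tilde g$ be a $C^s$ compactification with boundary metric $h$. By Lemma \ref{inv}, $g$ and $\tilde g$ have the same $A_j$ for $j\le k-1$. By Lemma \ref{nf} applied to $\tilde g$, these lie in $C^{s-j}$. Lemma \ref{inv} also gives the regularity of the change of coordinates stated in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By Lemma \ref{ein}, Proposition \ref{loc} applies, and we obtain the new atlas as above. In a new chart $g^+=\tilde\rho^{-2}\tilde g$, with $\tilde g\in\cH_s$. By Lemma \ref{inv}, $\tilde\rho/x$ is bounded above and below by positive constants. The Einstein equation gives
$$D^2\tilde\rho+\tfrac1{n-1}\tilde\rho\,Ric_{\tilde g}=\nu\,\tilde g$$
for some function $\nu$. Take the divergence of this equation and the gradient of its trace, and eliminate $\nabla\Delta\tilde\rho$. This expresses $d\nu$ in terms of $\tilde\rho\,\nabla Ric$ and $Ric*d\tilde\rho$. Differentiating the equation, we then get for $N\ge3$
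$$\partial^N\tilde\rho=\sum_{j<N}R_{N-j}\,\partial^j\tilde\rho .$$
Each term of $R_i$ contains exactly $i$ derivatives of $\tilde g$, so $|R_i|\le C(1+x^{s-i})$.

The interior estimates for the case $N=3$ give $\tilde\rho\in\cW_1\subset\cH_1$. Suppose that $\tilde\rho\in\cH_t$ with $1\le t\le s$. Then $\partial^N\tilde\rho=O(x^{t+1-N})$ for large $N$, where for the term $j=0$ we use $\tilde\rho=O(x)$. So $\tilde\rho$ lies successively in $\cH_{1+\alpha},\cH_{2+\alpha},\dots,\cH_{s+1}$.

Each local $\tilde\rho$ is thus a $C^{m+1,\alpha}$ defining function for which $\tilde\rho^2g^+$ is $C^{m,\alpha}$ and induces $h$. Gluing them by a partition of unity preserves these properties.
\end{proof}

\section{Sharpness of the Hypotheses}\label{S5}
The following perturbation argument is in the style of Graham and Lee \cite{GL}. Let $h_0$ be the round metric on $S^n$.

\begin{prop}\label{ex}
Let $h$ be a metric on $S^n$, and let $A_1,\dots,A_{k-1}$ be symmetric $2$-tensors which are trace-free with respect to $h$. Suppose that $\epsilon=\|h-h_0\|_{C^\delta}+\sum\|A_j\|_{C^{\delta-j}}$ is small. Then these are the boundary data of a $C^{k-1,\alpha}$ metric on the closed unit ball which is smooth and obstruction-flat in the interior.
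\end{prop}
\begin{proof}
Near the sphere, $e=|z|^2(dx^2+h_0)$ with $x=-\log|z|$. Whitney extension gives a metric $g_0$ with the prescribed data such that $g_0-e=O(\epsilon)$ in $\cH_\delta$. Let $\rho=(1-|z|^2)/2$, and let $b=\rho^{-2}e$ be the hyperbolic metric. We use the weighted spaces $C^{l,1/2}_\delta$ of Lee \cite{Lee} on hyperbolic space. By \eqref{O}, \eqref{Q} and conformal covariance, $\cO(\rho^{-2}g_0)=O(\epsilon)$ in each of them.

By Matsumoto's formula \cite{Ma}, the linearization of $\cO$ at $b$ acts on trace-free divergence-free (TT) tensors as a nonzero multiple of
$$\prod_{j=0}^{k-1}\big(\Delta_L+2n-2j(n-2j)\big),$$
where $\Delta_L$ is the Lichnerowicz Laplacian. By \cite[Theorem C, Propositions D and G]{Lee}, the $j$-th factor on trace-free tensors, and the vector Laplacian $L_b^*L_b$, are Fredholm of index $0$ on the spaces of weight $\delta$ when
$$|\delta-n/2|<|n/2-2j|\qquad\text{and}\qquad|\delta-n/2|<n/2+1,$$
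respectively. Their kernels are then their $L^2$ kernels. Both inequalities hold, since $n$ is odd and $|\delta-n/2|<\frac12$. The $L^2$ kernels are finite-dimensional and invariant under all isometries, hence zero. So the projection $\Pi_b$ onto TT tensors is bounded. It commutes with $\Delta_L$, and therefore the product above is an isomorphism on TT tensors.

By the inverse function theorem there is a TT tensor $u=O(\epsilon)$ in $C^{2k+2,1/2}_\delta$ such that $f=\cO(\rho^{-2}g_0+u)$ satisfies $\Pi_bf=0$. But $f$ is TT for the metric $\rho^{-2}g_0+u$, which is $O(\epsilon)$-close to $b$. Hence
$$\|f\|_{C^{2,1/2}_\delta}\le C\big(\|\tr_bf\|_{C^{2,1/2}_\delta}+\|\dv_bf\|_{C^{1,1/2}_\delta}\big)\le C\epsilon\|f\|_{C^{2,1/2}_\delta},$$
and so $f=0$. The equations $f=0$, $\tr_bu=0$, $\dv_bu=0$ are elliptic, so $u$ is smooth. The Euclidean components of $\rho^2u$ are $C^\delta$ up to the boundary and vanish there to order $k-1$. Thus $g=g_0+\rho^2u$ is the required metric.
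\end{proof}

Now take $h=h_0$. Let one of the $A_j$ be small in $C^{k-1-j,\alpha}$ but belong to no better H\"older class, and let the others be zero. By Theorem \ref{T2}, the resulting metric $g$ has no $C^{k-1,\alpha'}$ compactification for any $\alpha'>\alpha$. (Such a compactification could be rescaled to have boundary metric $h_0$.) So no condition in Theorem \ref{T2} follows from the others. For $j=k-1$ we have $g=e+O(\rho^{k-1})$, so the rate in Theorem \ref{T1} is sharp.

\end{document}
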